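\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Torsion-critical manifolds]{On torsion-critical manifolds and the equation $\sqrt{-1}\partial\overline{\partial}\omega=\omega^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C28, 58E11 (secondary)}
\keywords{Hermitian manifold; Chern torsion; torsion-critical metric; balanced metric; pluriclosed metric; twistor space}

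\begin{abstract}
Zhang and Zheng asked for the critical points of the $L^2$-norm of the Chern torsion among balanced threefolds, Chern flat manifolds and pluriclosed manifolds. We show that a Gauduchon critical metric on a threefold is always balanced, and that the non-K\"ahler ones are, up to scale, exactly the solutions of $\sqrt{-1}\partial\overline{\partial}\omega=\omega^2$. We solve this equation on twistor spaces of negative anti-self-dual Einstein manifolds and on their small deformations. In all dimensions, pluriclosed Gauduchon critical metrics are shown to be K\"ahler, and the Chern flat ones are determined. From dimension four on there is no such rigidity: every compact Sasakian manifold is a factor of a critical manifold, and critical metrics occur in infinite-dimensional families.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

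Consider a compact connected Hermitian manifold $(M^n,g)$, with K\"ahler form $\omega$, volume form $dv$ and volume $V$. Write $T$ for the torsion of its Chern connection and $\eta$ for the torsion $1$-form, so that $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$. The metric is {\em balanced} if $\eta=0$, {\em Gauduchon} if $\partial\pb\omega^{n-1}=0$, and {\em pluriclosed} if $\partial\pb\omega=0$. Gauduchon \cite{Gau84} for $n=2$, and Zhang and Zheng \cite{ZZ23} for all $n$, proved that the normalized $L^2$-norm of $\eta$ has only balanced critical points. Following \cite{ZZ23}, $g$ is called {\em torsion-critical} if it is a critical point, among all Hermitian metrics, of
$$ \F(g)=V^{\frac{1-n}{n}}\int_M|T|^2dv. $$
We denote by $[u]=V^{-1}\int_Mu\,dv$ the mean of a function and put $b=[\,|T|^2]$. A torsion-critical metric is Gauduchon exactly when $|T|$ is constant (\cite{AIOT}, see (\ref{eq:trace}) below).

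Three classification problems were posed in \cite{ZZ23}: for balanced threefolds, for Chern flat manifolds, and for pluriclosed manifolds. The non-K\"ahler examples given there and in \cite{ZZ24} are quotients of semisimple complex Lie groups. Our first result carries Gauduchon's theorem over to the full torsion in dimension three, and turns the first problem into a single equation.

\begin{theorem}\label{thm1}
For a non-K\"ahler Hermitian metric $g$ on a compact complex threefold, the following are equivalent:
\begin{enumerate}
\item $g$ is torsion-critical and Gauduchon;
\item $g$ is torsion-critical and balanced;
\item there is a constant $c\neq0$ such that
\begin{equation}\label{eq:main}
\ddb\omega=c\,\omega^2 .
\end{equation}
\end{enumerate}
In this case $|T|^2=12c$. Moreover, every torsion-critical threefold satisfies
\begin{equation}\label{eq:ineq3}
3\,[\,|\eta|^4]\leq 4\,[(|T|^2-b)^2].
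\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose a compact complex threefold carries a non-zero positive $\partial\pb$-closed $(1,1)$-current. Then all of its Gauduchon torsion-critical metrics are K\"ahler. This applies to any threefold that contains a divisor, lies in Fujiki's class, or admits a pluriclosed metric.
\end{corollary}

By scaling we may take $c=1$. An equation of the same shape holds on nearly K\"ahler six-manifolds, but here the complex structure is integrable. Equation (\ref{eq:main}) is not elliptic, since its principal part kills $\ddb f$. It nevertheless has a good deformation theory. Let $\beta_1\geq\beta_2\geq\beta_3\geq0$ be the eigenvalues of $B_{i\bar j}=\sum T^j_{rs}\overline{T^i_{rs}}$. Their sum is $|T|^2$.

\begin{theorem}\label{thm2}
{\rm (1)} Let $\omega$ be a Hermitian metric with $\ddb\omega=\omega^2$ on a compact threefold $(M,J)$. Assume that
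\begin{equation}\label{eq:pinch}
\big(\sqrt{\beta_1}+\sqrt{\beta_2}\,\big)^2<\tfrac43\,|T|^2
\end{equation}
everywhere. Let $J_t$, $t\in{\mathbb R}^m$, be a smooth family of complex structures with $J_0=J$. Then for small $t$ the same equation has a solution $\omega_t$ on $(M,J_t)$. It is smooth in $t$, and it is the only solution near $\omega$ in the $C^\infty$ topology.

{\rm (2)} The twistor space of any closed anti-self-dual Einstein four-manifold of negative scalar curvature has a solution satisfying $(\ref{eq:pinch})$.
\end{theorem}

The constant $\frac43$ is sharp for local uniqueness. The standard solution on $\Gamma\backslash SL(2,{\mathbb C})$ gives equality in (\ref{eq:pinch}), and right translations move it. By Johnson and Millson \cite{JM}, suitable closed hyperbolic four-manifolds have families of flat conformal structures with arbitrarily many parameters. Theorem \ref{thm2} puts a balanced non-K\"ahler torsion-critical metric on the twistor space of each nearby member. So the threefolds of the first problem have moduli of unbounded dimension.

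For the pluriclosed problem, Zhang and Guo \cite{ZG} proved that pluriclosed torsion-critical metrics which are also astheno-K\"ahler ($\partial\pb\omega^{n-2}=0$) are K\"ahler. This settles $n=3$. We prove the following.

\begin{theorem}\label{thm3}
Every compact pluriclosed torsion-critical manifold of dimension $n\geq2$ satisfies
$$ 8\,b^2\leq(n^2-9)\,[(|T|^2-b)^2]. $$
In particular it is K\"ahler if $n\leq3$, and it is K\"ahler in every dimension if it is Gauduchon, for instance if it is locally homogeneous.
\end{theorem}

For $n\geq4$, a pluriclosed astheno-K\"ahler metric has $\partial\omega\wedge\pb\omega\wedge\omega^{n-4}=0$ and hence is Gauduchon. So Theorem \ref{thm3} contains the theorem of \cite{ZG}.

For the Chern flat problem, it was shown in \cite{ZZ24} that the universal cover of a non-K\"ahler example is a semisimple complex Lie group, and that the canonical metric $g_0$ of such a group is critical. The question of uniqueness was left open there. A standard convexity argument answers it.

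\begin{proposition}\label{prop}
A left-invariant Hermitian metric on a simply connected semisimple complex Lie group which satisfies the torsion-critical equation is, up to an automorphism, a constant multiple of $g_0$.
\end{proposition}

The last result shows that Theorem \ref{thm1} is special to dimension three. It also shows that the class of torsion-critical manifolds, described in \cite{ZZ23} as highly restrictive, is very large.

\begin{theorem}\label{thm4}
Let $N$ be the unit tangent bundle of a closed oriented hyperbolic three-manifold. Let $S$ be any compact Sasakian manifold of dimension $2k+1$ (a circle if $k=0$).
\begin{enumerate}
\item $X=S\times N$ has a complex structure and a non-K\"ahler Gauduchon torsion-critical metric inducing the given transverse K\"ahler metric of $S$. For $k=0$ it solves $(\ref{eq:main})$.
\item For $k\geq1$, the complex manifold $X$ has no balanced metric. It carries a family of torsion-critical metrics parametrized by all transverse K\"ahler potentials of $S$.
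\item Every projective $k$-fold, with any Hodge metric, is the base of a holomorphic Riemannian submersion from a non-K\"ahler torsion-critical manifold of dimension $k+3$, and from a balanced one of dimension $2k+3$.
\end{enumerate}
\end{theorem}

We do not know whether the word ``Gauduchon'' can be removed from Theorem \ref{thm1}, or from Theorem \ref{thm3} when $n\geq4$. In particular, the pluriclosed problem remains open for metrics whose torsion norm is far from constant.

In \S 2 we prove two integral formulas, which extend the integrations by parts that Gauduchon used on surfaces. Theorems \ref{thm1} and \ref{thm2} are proved in \S 3 and \S 4. Theorem \ref{thm3} and Proposition \ref{prop} are proved in \S 5, and Theorem \ref{thm4} in \S 6.

\section{Two integral formulas}

We keep the conventions of \cite{ZZ23}. Components refer to a unitary coframe $\varphi$, repeated indices are summed, and a comma denotes Chern covariant differentiation. A $(2,1)$-form is written $a=\frac{\ii}{2}a_{ik\bar j}\,\varphi_i\wedge\varphi_k\wedge\overline{\varphi}_j$, skew in $i,k$, with $|a|^2=\sum|a_{ik\bar j}|^2$. Then $\partial\omega$ has components $T^j_{ik}$, and $\eta_i=T^r_{ri}$.

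A matrix $h$ is identified with the form $\ii\,h_{i\bar j}\varphi_i\wedge\overline{\varphi}_j$, and $\langle h,h'\rangle=h_{i\bar j}\overline{h'_{i\bar j}}$. Put $x=|T|^2$, $y=|\eta|^2$, and
\begin{gather*}
A_{i\bar j}=T^r_{is}\overline{T^r_{js}},\qquad \phi_{i\bar j}=T^j_{ir}\overline{\eta}_r,\qquad \xi_{i\bar j}=T^j_{ir,\bar r},\qquad P_{i\bar j}=\eta_{i,\bar j},\qquad Y_{i\bar j}=\eta_i\overline{\eta}_j,\\
D=P+P^*,\qquad E=P-P^*,\qquad \Phi=\phi+\phi^*,\qquad \Phi'=\phi-\phi^* .
\end{gather*}
The function $\chi=\tr P=\tr\xi$ is real, and $g$ is Gauduchon if and only if $\chi=y$. As a form, $D=\ii(\partial\overline{\eta}-\pb\eta)$, so $\partial\pb D=0$. Choosing a frame in which only $\eta_n$ can be non-zero, one sees that
\begin{equation}\label{eq:alg}
\tr\Phi=2y,\qquad \langle\Phi,Y\rangle=0,\qquad |\Phi|^2+|\Phi'|^2=4|\phi|^2=4\langle A,Y\rangle\leq2xy .
\end{equation}
The divergence theorem \cite[Lemma 1]{ZZ23} reads
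\begin{equation}\label{eq:div}
[Z_{j,\bar j}]=[Z_j\overline{\eta}_j]
\end{equation}
for any $(1,0)$-form $Z$. In particular $[\chi]=[y]$.

Under a variation $\delta\omega=h$ one has $\delta T^j_{ik}=h_{k\bar j,i}-h_{i\bar j,k}$ and $\delta\eta_i=h_{i\bar k,k}-h_{k\bar k,i}$. With (\ref{eq:div}) this gives the first variations of \cite{ZZ23} and \cite{Gau84}:
\begin{align}
\delta\!\int_M x\,dv&=\int_M\big(2\re\langle\partial h,\partial\omega\rangle+\langle h,xI-2A-B\rangle\big)dv \label{eq:dx1}\\
&=\int_M\langle h,\,B-2A-2\Phi+2(\xi+\xi^*)+xI\rangle\,dv,\label{eq:dx2}\\
\delta\!\int_M y\,dv&=\int_M\langle h,\,Y-D+(2\chi-y)I\rangle\,dv.\label{eq:dy}
\end{align}
Thus $g$ is torsion-critical if and only if
\begin{equation}\label{eq:EL}
B-2A-2\Phi+2(\xi+\xi^*)+2\mu I=0,\qquad\mbox{where}\quad 2\mu=x-\tfrac{n-1}{n}\,b .
\end{equation}
The trace of this equation is
\begin{equation}\label{eq:trace}
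4(y-\chi)=(n-1)(x-b).
\end{equation}

\begin{lemma}\label{lem1}
On any compact Hermitian manifold,
\begin{align}
\big[\,4\chi^2-4\chi y-|D|^2+|E|^2+\langle D,\Phi\rangle+\langle E,\Phi'\rangle+2\langle D,Y\rangle\,\big]&=0,\label{eq:I1}\\
\big[\,|D|^2+|E|^2-4\chi^2+4\chi y-4\re\langle P+\xi,Y\rangle\,\big]&\geq0.\label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
The Chern curvature is of type $(1,1)$, so $\eta_{i,\bar i\bar j}-\eta_{i,\bar j\bar i}=\overline{T^k_{ij}}\,\eta_{i,\bar k}$. For $Z_j=\chi\eta_j-\eta_i\eta_{j,\bar i}$ we therefore get
$$ Z_{j,\bar j}=\chi^2-\tr(P^2)+\langle P,\phi\rangle,\qquad Z_j\overline{\eta}_j=\chi y-\langle P,Y\rangle . $$
Apply (\ref{eq:div}) and take real parts. Since $4\re\tr(P^2)=|D|^2-|E|^2$ and $4\re\langle P,\phi\rangle=\langle D,\Phi\rangle+\langle E,\Phi'\rangle$, we obtain (\ref{eq:I1}).

Next let $W_{ik}=\eta_{k,i}-\eta_{i,k}$. In holomorphic coordinates, $W_{ik}+T^r_{ik}\eta_r=\partial_i\eta_k-\partial_k\eta_i$. Differentiating in $\bar z_l$ gives
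$$ W_{ik,\bar l}=P_{k\bar l,i}-P_{i\bar l,k}-T^r_{ik,\bar l}\,\eta_r . $$
Contract $l$ with $k$, multiply by $\overline{\eta}_i$, and integrate by parts with (\ref{eq:div}). Since $W$ is skew, the result is
$$ \tfrac12[\,|W|^2]=[\,\chi y-\chi^2+|P|^2-\langle P,Y\rangle-\langle\xi,Y\rangle\,]. $$
As $4|P|^2=|D|^2+|E|^2$, this proves (\ref{eq:I2}).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $n=3$. For a $(2,1)$-form $a$, let $a_0$ be its primitive part and $\tau_i=a_{ri\bar r}$ its trace. For real $(1,1)$-forms $h,h'$, the Hodge--Riemann relations read
\begin{equation}\label{eq:HR}
\begin{gathered}
|a|^2=|a_0|^2+|\tau|^2,\qquad -\ii\,a\wedge\overline a=\tfrac12\big(|a_0|^2-|\tau|^2\big)dv,\\
\omega\wedge h\wedge h'=\big(\tr h\,\tr h'-\langle h,h'\rangle\big)dv .
\end{gathered}
\end{equation}
Taking $a=\partial\omega$ and using Stokes' theorem gives an identity that is also used in \cite{ZG}:
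\begin{equation}\label{eq:QG}
\int_Mx\,dv=2\int_My\,dv+2\int_M\omega\wedge\ddb\omega .
\end{equation}
The last integral is a quadratic form in $\omega$. By (\ref{eq:HR}), the right side of (\ref{eq:dy}) is $\int_Mh\wedge\omega\wedge(D-Y)$. Differentiating (\ref{eq:QG}), we find that a threefold is torsion-critical if and only if
\begin{equation}\label{eq:EL3}
2\ddb\omega+\omega\wedge(D-Y)=\tfrac b6\,\omega^2 .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Let $g$ be torsion-critical. Wedge (\ref{eq:EL3}) with $D$ and integrate. The first term drops out because $\partial\pb D=0$. Since $[\chi]=[y]$, we get
$$ \big[\,4\chi^2-|D|^2-2\chi y+\langle D,Y\rangle-\tfrac23by\,\big]=0 . $$
Subtract $\frac32$ times this from (\ref{eq:I1}) and complete the squares, using $\langle\Phi,Y\rangle=0$:
$$ \Big[\,\tfrac12\big|D+\Phi+\tfrac12Y\big|^2+\big|E+\tfrac12\Phi'\big|^2-\tfrac12|\Phi|^2-\tfrac14|\Phi'|^2-\tfrac18y^2-2\chi^2-\chi y+by\,\Big]=0 . $$
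The matrix in the first square has trace $2\chi+\frac52y$. By (\ref{eq:alg}), $\frac12|\Phi|^2+\frac14|\Phi'|^2\leq xy$. Put $u=x-b$, so that $\chi=y-\frac12u$ by (\ref{eq:trace}). The integrand is then at least
$$ \tfrac16\big(\tfrac92y-u\big)^2-uy-\tfrac18y^2-2\big(y-\tfrac12u\big)^2-\big(y-\tfrac12u\big)y=\tfrac14y^2-\tfrac13u^2 . $$
This proves (\ref{eq:ineq3}). If $g$ is Gauduchon, then $u=0$ and hence $\eta=0$. So (1) implies (2), and the converse is trivial.

If $\eta=0$, then (\ref{eq:EL3}) is (\ref{eq:main}) with $c=b/12>0$, and $x=b$ by (\ref{eq:trace}). Conversely, (\ref{eq:main}) with $c\neq0$ gives $d\omega^2=0$. Then $c=b/12$ by (\ref{eq:QG}), and (\ref{eq:EL3}) holds. Thus (2) and (3) are equivalent.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
If $\Theta$ is such a current and (\ref{eq:main}) holds with $c>0$, then $0<c\,\Theta(\omega^2)=\Theta(\ddb\omega)=0$, which is absurd.
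\end{proof}

\section{Proof of Theorem \ref{thm2}}

For any Hermitian threefold, the linearization of $\ddb\omega-\omega^2$ is
$$ Lh=\ddb h-2\,\omega\wedge h . $$
It maps real $(1,1)$-forms to real $(2,2)$-forms and is symmetric for the pairing $\int_Mh\wedge\psi$. For a $(2,1)$-form $a$ and a real $(1,1)$-form $h$ at a point, define
\begin{align*}
q(a,h)\,dv&=-\ii\,a\wedge\overline a-2\,\omega\wedge h^2,\\
\ell(a,h)&=\Big(\omega\wedge a+\partial\omega\wedge h,\ \ (\ddb\omega+2\omega^2)\wedge h+2\re(\ii\,a\wedge\pb\omega)\Big).
\end{align*}
Let $\psi=Lh$. Stokes' theorem gives the first identity below. Applying $\partial$ and $\ddb$ to $\psi$ gives the second.
\begin{equation}\label{eq:ql}
\int_Mq(\partial h,h)\,dv=\int_Mh\wedge\psi,\qquad
\ell(\partial h,h)=\Big(-\tfrac12\partial\psi,\ -\omega\wedge\psi-\tfrac12\ddb\psi\Big).
\end{equation}
Neither identity requires $\omega$ to solve (\ref{eq:main}).

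\begin{lemma}\label{lem2}
If $\ddb\omega=\omega^2$ and $(\ref{eq:pinch})$ holds, then $q$ is positive definite on $\ker\ell$.
\end{lemma}

\begin{proof}
Write $T^j_{ik}=\varepsilon_{ikl}S^{lj}$. As $\eta=0$, the matrix $S$ is symmetric. By Takagi's factorization there is a unitary frame in which $S$ is diagonal, with entries $s_1\geq s_2\geq s_3\geq0$. Then $\beta_i=2s_i^2$. Since $|T|^2=12$, condition (\ref{eq:pinch}) says that $(s_1+s_2)^2<8$.

Let $\ell(a,h)=0$, and let $h_0$ be the trace-free part of $h$. The first component of $\ell$ gives $\tau_i=T^r_{ki}h_{r\bar k}$. That is, $\tau_k=s_ih_{i\bar j}-s_jh_{j\bar i}$ (no sum) for each cyclic permutation $(ijk)$ of $(123)$. Hence
$$ |\tau|^2\leq\tfrac12(s_1+s_2)^2|h_0|^2 . $$
By (\ref{eq:HR}), the second component gives $\re\langle a_0,\partial\omega\rangle=6\tr h$. Hence $3(\tr h)^2\leq|a_0|^2$. Using (\ref{eq:HR}) again,
$$ q=\tfrac12|a_0|^2-\tfrac12|\tau|^2+2|h_0|^2-\tfrac43(\tr h)^2\geq\tfrac1{18}|a_0|^2+\big(2-\tfrac14(s_1+s_2)^2\big)|h_0|^2 . $$
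Since $a_0$ and $h_0$ control $\tr h$ and $\tau$, the lemma follows.
\end{proof}

By compactness there are $\epsilon,C>0$ such that
\begin{equation}\label{eq:coer}
q+C|\ell|^2\geq\epsilon\big(|a|^2+|h|^2\big).
\end{equation}
After decreasing $\epsilon$, this persists for every $J_t$ with $t$ small and every $J_t$-Hermitian metric $C^2$-close to the solution. In the next lemma, $\omega$ is any such metric and $\|\cdot\|_s$ is a fixed Sobolev $H^s$ norm.

\begin{lemma}\label{lem3}
There is an integer $r$ with the following property. For $t$ small and $\omega$ close to the solution in $H^r$, the operator $L$ is bijective on smooth forms, and for all integers $s\geq0$,
\begin{equation}\label{eq:tame}
\|h\|_s\leq C_s\big(\|Lh\|_{s+r}+\|\omega\|_{s+r}\|Lh\|_r\big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:ql}) and (\ref{eq:coer}) we have
\begin{equation}\label{eq:L2}
\|h\|_0\leq C\|Lh\|_2 ,
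\end{equation}
so $L$ is injective. To obtain higher derivatives we separate off the degenerate direction. The operator $f\mapsto\tr(\ddb f)$ is elliptic, and its image is complementary to the constants \cite{Gau77}. So we can write
$$ h=k+\ddb f,\qquad \tr k=\mbox{const},\qquad \|k\|_0+\|df\|_0\leq C\|h\|_0 . $$
For a real $1$-form $v$ put $h_v=\frac{\ii}{2}(\partial v^{0,1}-\pb v^{1,0})$, so that $h_{df}=\ddb f$. Consider the second order operator
$$ {\mathcal D}(k,v)=\Big(\ddb k-2\omega\wedge(k+h_v),\ \ \nabla\ell(\partial k,k+h_v),\ \ \nabla^2\tr k,\ \ \nabla dv\Big). $$
By (\ref{eq:ql}), ${\mathcal D}(k,df)$ is a differential operator of order three applied to $Lh$.

We claim that ${\mathcal D}$ has injective principal symbol. Suppose $(k,v)$ lies in its kernel at a real covector $\zeta+\overline\zeta$, with $\zeta\neq0$ of type $(1,0)$. The last component gives $v=\lambda(\zeta+\overline\zeta)$. Put $a=\zeta\wedge k$ and $h'=\ii\,\lambda\,\zeta\wedge\overline\zeta$. The other components say that
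$$ \zeta\wedge\overline\zeta\wedge k=0,\qquad \ell(a,h')=0,\qquad \tr k=0 . $$
The first of these gives $a\wedge\overline a=0$. Also $h'\wedge h'=0$, so $q(a,h')=0$. By (\ref{eq:coer}), $a=0$ and $\lambda=0$. A real $(1,1)$-form $k$ with $\zeta\wedge k=0$ is a multiple of $\ii\,\zeta\wedge\overline\zeta$, so $\tr k=0$ forces $k=0$. This proves the claim.

The coefficients of ${\mathcal D}$ are smooth functions of $t$ and of a finite jet of $\omega$. The tame elliptic estimate \cite[II.3.3]{Ham}, applied to ${\mathcal D}^*{\mathcal D}$, bounds all derivatives of $(k,df)$ in terms of ${\mathcal D}(k,df)$ and $\|(k,df)\|_0$. Together with (\ref{eq:L2}) this gives (\ref{eq:tame}).

By (\ref{eq:tame}), $L$ has closed range in $C^\infty$. A current $h$ annihilating this range satisfies $Lh=0$, by symmetry. The decomposition above applies to currents, and then ${\mathcal D}(k,df)=0$. So $h$ is smooth, and it vanishes by (\ref{eq:L2}). Hence $L$ is surjective.
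\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
(1) For small $t$, identify the real $(1,1)$- and $(2,2)$-forms of $J_t$ with those of $J_0$ by projection. Then
$$ (t,\omega')\longmapsto\big(t,\ \ii\,\partial_t\pb_t\omega'-\omega'\wedge\omega'\big) $$
is a smooth tame map of tame Fr\'echet spaces. By Lemma \ref{lem3}, its derivative is invertible at all points near $(0,\omega)$, and the family of inverses is continuous and tame. That family is therefore smooth tame \cite[Theorem II.3.1.1]{Ham}. Under these hypotheses the Nash--Moser theorem \cite[Theorem III.1.1.1]{Ham} provides a smooth local inverse. Its value at $(t,0)$ is $(t,\omega_t)$.

(2) Let $Z$ be the sphere bundle of self-dual $2$-forms, with the integrable complex structure of \cite{AHS}. Let $\omega_H$ be the tautological horizontal form and $\omega_V$ the area form of the fibers. We use three standard facts, for which see \cite{DLM, FZ}.
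\begin{itemize}
\item $\omega_V+\kappa\,\omega_H$ is closed, where the constant $\kappa$ is a positive multiple of the scalar curvature.
\item $\partial\omega_H$ is a non-zero multiple of $\varphi_2\wedge\varphi_3\wedge\overline\varphi_1$, where $\varphi_1$ is vertical and $\varphi_2,\varphi_3$ are horizontal.
\item $\ddb\omega_H=\alpha\,\omega_V\wedge\omega_H+\alpha'\omega_H^2$, with constants $\alpha\neq0$ and $\alpha'$.
\end{itemize}
To recall their origin, write $\omega_H=u\cdot\varpi$, where $u\in S^2$ and $\varpi$ is a local frame of self-dual K\"ahler-type forms. Then $d\omega_H=\nabla u\cdot\varpi$ and $Jd\omega_H=\pm(u\times\nabla u)\cdot\varpi$. The curvature of the bundle of self-dual forms is a constant multiple of $\varpi$, and one more differentiation gives the third fact.

Wedging the third identity with the closed form and integrating gives $\alpha'=-\kappa\alpha$. Since $\kappa<0$, the form $\omega=\omega_H-\frac1{2\kappa}\omega_V$ is positive. It differs from $\frac32\omega_H$ by a closed form, so
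$$ \ddb\omega=\tfrac32\alpha\big(\omega_V\wedge\omega_H-\kappa\,\omega_H^2\big)=-\tfrac32\alpha\kappa\;\omega^2 . $$
This is (\ref{eq:main}). By the second fact $B$ has rank one, so (\ref{eq:pinch}) holds.
\end{proof}

\section{Pluriclosed and Chern flat manifolds}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
In components, $\partial\pb\omega=0$ reads $T^j_{ik,\bar l}-T^l_{ik,\bar j}=T^r_{ik}\overline{T^r_{jl}}$. Contracting once and twice, we get
$$ P+\xi=A,\qquad \tr D=2\chi=x . $$
Put $w=x-2y$ and $K=A+\frac12B$. By (\ref{eq:alg}), $4\langle P+\xi,Y\rangle=|\Phi|^2+|\Phi'|^2$. So twice (\ref{eq:I1}) minus (\ref{eq:I2}) is
\begin{equation}\label{eq:p1}
\big[\,3xw-3|D|^2+2\langle D,\Phi\rangle+|\Phi|^2+4\langle D,Y\rangle+|E+\Phi'|^2\,\big]\leq0 .
\end{equation}

Every pluriclosed metric has $[w]=2[\chi-y]=0$, and $\omega+tD$ is pluriclosed. Hence the variation of $\int_M(x-2y)\,dv$ in the direction $D$ vanishes. By (\ref{eq:dx2}), (\ref{eq:dy}) and $\xi+\xi^*=2A-D$, this says that
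\begin{equation}\label{eq:p2}
\big[\,xw+2\langle D,Y\rangle+2\langle D,\Phi\rangle-2\langle D,K\rangle\,\big]=0 .
\end{equation}
Subtracting twice (\ref{eq:p2}) from (\ref{eq:p1}), we see that every compact pluriclosed manifold satisfies
\begin{equation}\label{eq:p3}
\big[\,xw+|D+\Phi|^2-4\langle D,\,D+\Phi-K\rangle\,\big]\leq0 .
\end{equation}

Now let $g$ be torsion-critical. Equation (\ref{eq:EL}) becomes $D+\Phi-K=\mu I$. Put $u=x-b$. Then $\mu=\frac b{2n}+\frac u2$, and (\ref{eq:trace}) gives $w=-\frac{n-1}2u$. Thus
$$ \tr(D+\Phi)=x+2y=2b+\tfrac{n+3}2\,u . $$
Since $[u]=0$, the three terms of (\ref{eq:p3}) satisfy
$$ [xw]=-\tfrac{n-1}2[u^2],\qquad [\,|D+\Phi|^2]\geq\tfrac4nb^2+\tfrac{(n+3)^2}{4n}[u^2],\qquad -4[\mu x]=-\tfrac2nb^2-2[u^2]. $$
Adding them gives $\frac2nb^2-\frac{n^2-9}{4n}[u^2]\leq0$, which is the stated inequality. If $n\leq3$, or if $g$ is Gauduchon so that $u=0$, it forces $b=0$.
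\end{proof}

The next proof is the convexity argument of Kempf and Ness \cite{KN}, applied to Lie brackets as in \cite{Lau}.

\begin{proof}[{\bf Proof of Proposition \ref{prop}}]
For a left-invariant metric, $T$ is minus the Lie bracket, and (\ref{eq:EL}) reduces to $2A-B=\frac bnI$. This holds for $g_0$ by \cite{ZZ24}. Let it hold for $g$ as well. After scaling $g$, there is a $g_0$-unitary basis in which $g=\mbox{diag}(e^{\lambda_i})$ with $\sum\lambda_i=0$. Let $c^j_{ik}$ be the structure constants in this basis. The metric $\mbox{diag}(e^{t\lambda_i})$ has
$$ |T|^2=f(t):=\sum|c^j_{ik}|^2e^{t(\lambda_j-\lambda_i-\lambda_k)},\qquad f'(t)=\langle\mbox{diag}(\lambda_i),B-2A\rangle . $$
So $f'(0)=f'(1)=0$. By convexity, $\lambda_j=\lambda_i+\lambda_k$ whenever $c^j_{ik}\neq0$. Hence $\mbox{diag}(e^{\lambda_i/2})$ is an automorphism, and it pulls $g_0$ back to $g$.
\end{proof}

\section{Existence in higher dimensions}

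We treat two kinds of $S$ together. The first is a Sasakian manifold, with its contact form $\gamma$ scaled so that $d\gamma=\omega_+$ is the transverse K\"ahler form; here $k_+=k$, $k_-=0$ and $\omega_-=0$. The second is a circle bundle over a product of two Hodge manifolds of dimensions $k_\pm$, with a multiple $\gamma$ of a connection form such that $d\gamma=\omega_+-\omega_-$. In both cases put
$$ k=k_++k_-,\qquad n=k+3,\qquad p=\sqrt{2/(n+1)} . $$

Write $N=\Gamma\backslash PSL(2,{\mathbb C})/U(1)$. Choose left-invariant holomorphic $1$-forms $\alpha,\theta_\pm$ on the group with
$$ d\alpha=2\ii\,p\;\theta_+\wedge\theta_-,\qquad d\theta_\pm=\pm\,\alpha\wedge\theta_\pm . $$
Let $\sigma=\re\alpha$, $\varphi_1=\theta_+$ and $\varphi_2=\overline{\theta_-}$. The circle $U(1)$ fixes $\sigma$ and multiplies $\varphi_1$ and $\varphi_2$ by the same phase. So $\sigma$ and the four forms $\varphi_a\wedge\overline\varphi_b$ descend to $N$. With $\omega_a=\ii\,\varphi_a\wedge\overline\varphi_a$ we have
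\begin{equation}\label{eq:str}
\begin{gathered}
d\omega_1=2\sigma\wedge\omega_1,\qquad d\omega_2=-2\sigma\wedge\omega_2,\qquad d(\varphi_1\wedge\overline\varphi_2)=0,\\
d\sigma=\ii\,p\,(\varphi_1\wedge\overline\varphi_2+\varphi_2\wedge\overline\varphi_1).
\end{gathered}
\end{equation}

On $X=S\times N$ put $\varphi_0=\sigma+\ii\,p\,\gamma$. Declare $\varphi_0,\varphi_1,\varphi_2$ and the transverse $(1,0)$-forms of $S$ to be of type $(1,0)$. The form $d\varphi_0$ is of type $(1,1)$, and $d\varphi_a$ is a multiple of $\varphi_a$ for $a=1,2$. So the structure is integrable. This is Morimoto's product of normal almost contact structures \cite{Mor}. The point is that the geodesic flow of $N$ is not isometric. Define
$$ \omega=\ii\,\varphi_0\wedge\overline\varphi_0+\omega_1+\omega_2+\omega_++\omega_- . $$

\begin{lemma}\label{lem4}
The metric $\omega$ is torsion-critical, with $|T|^2=4np^2$ and $\eta=p(k_+-k_-)\varphi_0$.
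\end{lemma}

\begin{proof}
Let ${\mathcal A}$ be the algebra generated over ${\mathbb C}$ by $\varphi_0$, $\overline\varphi_0$, $\omega_\pm$ and the forms $\varphi_a\wedge\overline\varphi_b$ with $a,b\in\{1,2\}$. It consists of the forms whose coefficients in adapted unitary coframes are constant and invariant under $U(1)\times U(k_+)\times U(k_-)$. It is therefore preserved by conjugation, type decomposition and the Hodge star. By (\ref{eq:str}) it is also preserved by $d$. So $\partial^*\partial\omega$, $A$ and $B$ lie in ${\mathcal A}$, and $|T|$ is constant. By (\ref{eq:dx1}), the gradient of $\F$ lies in ${\mathcal A}$. Hence it suffices to test $\F$ on the real $(1,1)$-forms in ${\mathcal A}$.

First multiply the five summands of $\omega$ by positive constants $u_0,u_1,u_2,u_+,u_-$. By (\ref{eq:str}), the new form $\omega'$ has
$$ \partial\omega'=\varphi_0\wedge\Psi,\qquad \Psi=u_1\omega_1-u_2\omega_2-\ii\,u_0\,d\sigma-p\,u_0(\omega_+-\omega_-), $$
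and therefore
$$ \tfrac12|T'|^2=\frac2{u_0}+\frac{2p^2u_0}{u_1u_2}+p^2u_0\Big(\frac{k_+}{u_+^2}+\frac{k_-}{u_-^2}\Big). $$
Evaluate at $u_0=u_1=u_2=u_\pm=1$, and use $(k+4)p^2=2$. The value is $2np^2$. The partial derivatives are $-2p^2$ in each of $u_0,u_1,u_2$, and $-2k_\pm p^2$ in $u_\pm$. Now $\F(\omega')$ is a constant multiple of $|T'|^2(u_0u_1u_2u_+^{k_+}u_-^{k_-})^{1/n}$. So $\F$ is stationary in these directions.

The remaining directions are $h=z\,\varphi_1\wedge\overline\varphi_2+\overline z\,\overline\varphi_1\wedge\varphi_2$. They are closed and trace-free, so by (\ref{eq:dx1}) we need $\langle h,2A+B\rangle=0$. On the span of $\varphi_1,\varphi_2$ we have
$$ \Psi=\begin{pmatrix}1&-\ii\,p\\-\ii\,p&-1\end{pmatrix},\qquad 2A+B=2(\Psi\Psi^*+\Psi^*\Psi)=4(1+p^2)I . $$
The off-diagonal entries vanish, so $\omega$ is torsion-critical. Finally, $\eta=-(\tr\Psi)\varphi_0$, which has the stated value.
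\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm4}}]
Part (1) follows from Lemma \ref{lem4}, equation (\ref{eq:trace}) and Theorem \ref{thm1}.

For (2), note that $\omega_+=d\gamma$ is a non-zero exact semipositive $(1,1)$-form. A balanced metric $\widetilde\omega$ would give $0<\int_X\omega_+\wedge\widetilde\omega^{n-1}=0$, so none exists.

Now let $f$ be a basic function on $S$ with $\omega_++2\ddb f>0$ transversally. Apply Lemma \ref{lem4} to $\gamma_f=\gamma+\ii(\pb f-\partial f)$. This replaces $\varphi_0$ by $\varphi_0+2p\,\partial f-p\,df$. Let $G_t$ be the geodesic flow of $N$, with time normalized so that $\sigma$ takes the value $1$ on its generator. The diffeomorphism $(s,v)\mapsto(s,G_{pf(s)}v)$ of $X$ pulls back $\sigma,\varphi_1,\varphi_2$ to $\sigma+p\,df$, $e^{pf}\varphi_1$, $e^{-pf}\varphi_2$. It therefore pulls the new complex structure back to the original one. The new metric is pulled back to
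$$ \ii\,(\varphi_0+2p\,\partial f)\wedge\overline{(\varphi_0+2p\,\partial f)}+e^{2pf}\omega_1+e^{-2pf}\omega_2+\omega_++2\ddb f . $$
These are distinct torsion-critical metrics on the same complex manifold. As its automorphism group is a finite-dimensional Lie group, the family remains infinite-dimensional modulo automorphisms.

For (3), let $Q$ be the given Hodge manifold. Take for $S$ the circle bundle of its polarization, and project $X$ to $Q$. For the balanced example, take the circle bundle over $Q\times Q$ with $d\gamma=\omega_+-\omega_-$, and project $X$ to the first factor. Here $k_+=k_-$, so $\eta=0$ by Lemma \ref{lem4}. In both cases the projection is a holomorphic Riemannian submersion by the definition of $\omega$.
\end{proof}

\end{document}
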